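\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iB}{\int_{\partial\Omega}}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\rho}{\varrho}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
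\newtheorem{definition}{Definition}

\begin{document}

\title{A short existence proof for the steady compressible
Navier--Stokes--Fourier system with slip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mucha and Pokorn\'y proved that, for $\gamma>3$ and data of any size, the steady
compressible Navier--Stokes--Fourier system with slip boundary conditions has a
weak solution with bounded density. We give a short proof of their theorem under
the original hypotheses. The approximation makes a single change in the
equations: the mass flux $\rho\bv$ is replaced everywhere by
$\rho\bv-\epsilon\nabla\rho$. This field is the Helmholtz projection of
$\rho\bv$, so the estimates contain no error terms and no cut-off is needed.
The density is shown to be bounded after the limit passage, by a maximum
principle which is valid in $C^2$ domains.

\medskip\noindent
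\textbf{Mathematics Subject Classification.} 35Q30, 76N10.

\noindent
\textbf{Keywords.} Steady heat conducting flow, Navier boundary condition,
bounded density, effective viscous flux.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $\bv$ and temperature $\theta$ of a viscous, heat
conducting gas in steady motion in a bounded domain $\Omega\subset\R^3$ obey
\begin{equation}\label{nsf}
\begin{aligned}
\div(\rho\bv)&=0,\\
\div(\rho\bv\otimes\bv)-\div\bS(\bv)+\nabla p(\rho,\theta)&=\rho\bF,\\
\div(\rho\theta\bv)-\div(\kappa(\theta)\nabla\theta)
 &=\bS(\bv):\nabla\bv-\rho\theta\div\bv .
\end{aligned}
\end{equation}
Here $\bF$ is a given force, $\bS(\bv)=2\mu\bD(\bv)+\lambda(\div\bv)\bI$, and
$\bD(\bv)$ is the symmetric gradient. The viscosities are constants with $\mu>0$
and $2\mu+3\lambda>0$. At $\partial\Omega$, with outer normal $\bn$ and for all
tangent vectors $\btau$, we require
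\begin{equation}\label{bc}
\bv\cdot\bn=0,\qquad \btau\cdot\bS(\bv)\bn+f\bv\cdot\btau=0,\qquad
\kappa(\theta)\partial_{\bn}\theta+L(\theta)(\theta-\theta_0)=0 .
\end{equation}
The friction $f\ge0$ is constant, and if $f=0$ then $\Omega$ is assumed not to be
axially symmetric. The outer temperature satisfies
$0<\theta_*\le\theta_0\le\theta^*<\infty$. The constitutive laws and the total
mass are
\begin{equation}\label{laws}
p(\rho,\theta)=\rho^\gamma+\rho\theta,\qquad \kappa(\theta)=1+\theta^m,\qquad
L(\theta)=1+\theta^l,\qquad \iO\rho=M>0 .
\end{equation}
As in \cite{MP09}, the positive coefficients in these laws have been set equal to
one; other values affect only the constants below.

Lions \cite{Li} treated a system of this type with a high $L_q$ norm of the
density prescribed instead of the mass. The first large data theorem with
prescribed mass is the following result of Mucha and Pokorn\'y
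\cite[Theorem 1]{MP09}. Our purpose is to prove it more simply.

\begin{theorem}\label{t1}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, let
$\bF\in L_\infty(\Omega)$, and suppose that
\begin{equation}\label{hyp}
\gamma>3,\qquad m=l+1>\frac{3\gamma-1}{3\gamma-7}.
\end{equation}
Then \eqref{nsf}--\eqref{laws} has a weak solution with
$\rho\in L_\infty(\Omega)$ and $\bv,\theta\in W^1_q(\Omega)$ for every
$q<\infty$.
\end{theorem}

To define weak solutions, put
\[
V_q=\{\bv\in W^1_q(\Omega)^3:\ \bv\cdot\bn=0\text{ at }\partial\Omega\},\qquad
a(\bv,\bphi)=\iO\bS(\bv):\nabla\bphi+f\iB\bv\cdot\bphi .
\]

\begin{definition}\label{d1}
A weak solution consists of $0\le\rho\in L_{2\gamma}(\Omega)$ with mass $M$,
$\bv\in V_2$, and $\theta\in W^1_2(\Omega)$ with $\theta>0$ a.e.\ and
$\theta^m\nabla\theta\in L_1(\Omega)$, such that, with $\bj=\rho\bv$,
\begin{gather}
\iO\bj\cdot\nabla\eta=0,\label{w1}\\
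a(\bv,\bphi)=\iO\Big(\bv\cdot(\bj\cdot\nabla)\bphi+p(\rho,\theta)\div\bphi
 +\rho\bF\cdot\bphi\Big),\label{w2}\\
\begin{split}
&\iO\kappa(\theta)\nabla\theta\cdot\nabla\psi+\iB L(\theta)(\theta-\theta_0)\psi\\
&\qquad=\iO\Big(\theta\bj\cdot\nabla\psi
 +\big(\bS(\bv):\nabla\bv-\rho\theta\div\bv\big)\psi\Big)
\end{split}\label{w3}
\end{gather}
for all $\eta,\psi,\bphi$ smooth on $\overline\Omega$ with $\bphi\cdot\bn=0$ at
$\partial\Omega$.
\end{definition}

The only earlier proof of Theorem \ref{t1} known to us is the original one. It
builds on the barotropic papers \cite{MP06,PM08} and is reviewed in \cite{MPZ}.
The density is cut off at a level $k$, and the heat equation is modified so that
it can be solved for $\ln\theta$. The vorticity is then split into three parts,
the growth of each estimate in $k$ is recorded, and finally the cut-off is shown
to be inactive in the limit. Later work reaches smaller $\gamma$
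\cite{MP10,NP,JNP}, in the last two papers with temperature dependent
viscosities, but does not give a bounded density there. In the recent paper
\cite{GP} the density is bounded because the pressure law is singular.

We keep \eqref{w1}--\eqref{w3} as they stand and only take
$\bj=\rho\bv-\epsilon\nabla\rho$. Then $\bj$ is exactly solenoidal, so the
convective terms drop out of the energy and entropy balances. It is also the
Helmholtz projection of $\rho\bv$, so it obeys the same $L_q$ bounds as
$\rho\bv$, uniformly in $\epsilon$. In Section 2 these two facts give all the a
priori estimates. Section 3 solves the approximate problem by one fixed point
argument in a space of continuous functions. Section 4 shows that the effective
viscous flux is bounded and compact after a correction of the form
$\bv\cdot\nabla\chi$. In Section 5 we let $\epsilon\to0$ and then bound the
density. The cut-off, the modified heat equation, the vorticity system and the
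second derivatives of $\bv$ and $\theta$ never appear. The function $\chi$ is
needed only because the curvature of a $C^2$ boundary is merely continuous.

Several ideas come from earlier work. Diffusion in the continuity equation and
the use of the effective viscous flux to obtain compactness and bounds for the
density are found in \cite{Li}. Transporting momentum and heat by the diffusive
mass flux is the principle of Brenner's two-velocity model, analysed in the
evolutionary case by Feireisl and Vasseur \cite{FV} and used as an approximation
in \cite{BF}. Lemma \ref{l2} combines energy, entropy and pressure estimates in
the manner of \cite{MP09}, and reaches the same threshold \eqref{hyp}. Lemma
\ref{l4} uses an identity of Rellich type and a conversion of boundary integrals
similar to that of \cite{CL}. Absorbing a material derivative into $\ln\rho$, as
Lemma \ref{l5} does, is familiar from the evolutionary theory \cite{De,Li}. What
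we have not seen elsewhere is the use of the projection bound for $\bj$ in the
steady problem, and the curvature corrector $\chi$.

We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L_q(\Omega)$ and
$W^1_q(\Omega)$, $\|\cdot\|_{-1,q}$ for the norm of $V_{q'}^*$, and $\{u\}$ for
the mean of $u$ over $\Omega$. We put $\nu=2\mu+\lambda>0$. The shape operator of
$\partial\Omega$ is $B\btau=\partial_{\btau}\bn$; it is symmetric and continuous.
Besides the Sobolev, trace, Poincar\'e and Gagliardo--Nirenberg inequalities, we
use the following standard facts, in which $1<q<\infty$.

\begin{itemize}
\item[(F1)] \emph{Neumann problem} (\cite{SS}, \cite[Chapter 2]{Gr}). If
$\Lambda\in W^1_{q'}(\Omega)^*$ and $\Lambda(1)=0$, there is a unique
$u\in W^1_q(\Omega)$ with $\{u\}=0$ and $\iO\nabla u\cdot\nabla\eta=\Lambda(\eta)$
for all $\eta\in W^1_{q'}(\Omega)$, and $\|u\|_{1,q}\le C\|\Lambda\|$. In
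particular the Helmholtz projection $\mathcal P$ is bounded on $L_q$. If
$\Lambda\in L_q(\Omega)$, then $\partial_{\bn}u=0$ and
$\|u\|_{W^2_q}\le C\|\Lambda\|_q$.

\item[(F2)] \emph{Korn's inequality} \cite[Section 3]{AACG} and \emph{Green's
formula} \cite[Theorem 3.1.1.1]{Gr}. For $\bv,\bphi\in V_2$ we have
$a(\bv,\bv)\ge c\|\bv\|_{1,2}^2$ and
\begin{equation}\label{green}
\iO\nabla\bv:(\nabla\bphi)^T=\iO\div\bv\div\bphi-\iB B\bv\cdot\bphi .
\end{equation}

\item[(F3)] \emph{Stokes problem with slip} \cite[Theorems 2.1 and 2.2]{AACG}.
For $\Lambda\in V_{q'}^*$ there is a unique pair
$(\bw,\pi)\in V_q\times L_q(\Omega)$ with $\div\bw=0$, $\{\pi\}=0$ and
\[
2\mu\iO\bD(\bw):\bD(\bphi)+\mu\iB\bw\cdot\bphi-\iO\pi\div\bphi=\Lambda(\bphi)
\qquad\forall\bphi\in V_{q'} .
\]
It satisfies $\|\bw\|_{1,q}+\|\pi\|_q\le C\|\Lambda\|_{-1,q}$.

\item[(F4)] \emph{Commutator lemma} \cite[Lemma II.1]{DL}. Let $(\cdot)_\delta$
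denote mollification. If $\sigma\in L_{2q}(\R^3)$ and $\bv\in W^1_{2q}(\R^3)^3$,
then $\div(\sigma_\delta\bv)-(\div(\sigma\bv))_\delta\to0$ in $L_{q,\rm loc}$ as
$\delta\to0$.

\item[(F5)] \emph{Leray--Schauder theorem} \cite[Theorem 11.6]{GT}. Let $E$ be a
Banach space and $\mathcal T:E\times[0,1]\to E$ continuous and compact, with
$\mathcal T(\cdot,0)=0$. If the fixed points of the maps $\mathcal T(\cdot,t)$
form a bounded set, then $\mathcal T(\cdot,1)$ has a fixed point.
\end{itemize}

\section{Approximation}

Let $\epsilon>0$. An \emph{$\epsilon$-solution} is a triple $(\rho,\bv,\theta)$,
belonging to $W^1_q(\Omega)$ for all $q<\infty$, with $\rho,\theta\ge0$,
$\bv\in V_2$ and $\iO\rho=M$, which satisfies \eqref{w1}--\eqref{w3} for all
$\eta,\psi\in W^1_2(\Omega)$ and $\bphi\in V_2$ with
\begin{equation}\label{flux}
\bj=\rho\bv-\epsilon\nabla\rho .
\end{equation}

Equation \eqref{w1} has two consequences. First, it says that
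$\bj=\mathcal P(\rho\bv)$, and so
\begin{equation}\label{proj}
\|\bj\|_q\le C\|\rho\bv\|_q\qquad(1<q<\infty).
\end{equation}
Second,
\begin{equation}\label{sign}
\iO\rho^\beta\div\bv\le0\qquad(\beta\ge1).
\end{equation}
Indeed, for $\eta=\int_0^\rho\beta s^{\beta-1}(s+\delta)^{-1}\,ds$ with
$\delta>0$ it gives
\[
0\le\epsilon\iO\nabla\rho\cdot\nabla\eta=\iO\rho\bv\cdot\nabla\eta
=-\iO\Big(\int_0^\rho\frac{\beta s^\beta}{s+\delta}\,ds\Big)\div\bv ,
\]
and we let $\delta\to0$.

The momentum equation will be handled by a linear lemma. Its point is that $P$ is
absent from the right-hand side of \eqref{G}.

\begin{lemma}\label{l1}
Let $2\le q<\infty$, $P\in L_q(\Omega)$ and $\Lambda\in V_{q'}^*$. There is a
unique $\bv\in V_2$ with
\begin{equation}\label{lame}
a(\bv,\bphi)=\iO P\div\bphi+\Lambda(\bphi)\qquad\forall\bphi\in V_2 .
\end{equation}
Put $G=P-\nu\div\bv$, and let $s=2$ if $q\le4$ and $s=3$ if $q>4$. Then
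$\bv\in V_q$ and
\begin{align}
\|\bv\|_{1,q}&\le C\big(\|P\|_q+\|\Lambda\|_{-1,q}\big),\label{v}\\
\|G-\{G\}\|_q&\le C\big(\|\Lambda\|_{-1,q}+\|\bv\|_{1,s}\big).\label{G}
\end{align}
\end{lemma}

\begin{proof}
The Lax--Milgram lemma gives $\bv$, and \eqref{v} for $q=2$. We treat $q\le4$
first and $q>4$ afterwards, so in either case \eqref{v} is already known with $s$
in place of $q$. Write $\bv=\bw+\nabla\zeta$, where $\Delta\zeta=\div\bv$ and
$\partial_{\bn}\zeta=0$. Then $\div\bw=0$, and \eqref{green} for $\nabla\zeta$
turns \eqref{lame} into
\[
2\mu\iO\bD(\bw):\bD(\bphi)+\mu\iB\bw\cdot\bphi-\iO G\div\bphi
=\Lambda(\bphi)+\iB(\mu\bw-f\bv+2\mu B\nabla\zeta)\cdot\bphi .
\]
By (F1) and the trace theorem, the last bracket is bounded in
$L_q(\partial\Omega)$ by $C\|\bv\|_{1,s}$. Hence (F3), with uniqueness for the
exponent $2$, bounds $\|\bw\|_{1,q}+\|G-\{G\}\|_q$ by the right-hand side of
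\eqref{G}. Since $\nu\Delta\zeta=P-G$ and $\{G\}=\{P\}$, (F1) then gives
\eqref{v}.
\end{proof}

For an $\epsilon$-solution we apply the lemma with
\[
P=p=p(\rho,\theta),\qquad
\Lambda(\bphi)=\iO\big(\bv\cdot(\bj\cdot\nabla)\bphi+\rho\bF\cdot\bphi\big).
\]
Then $G=p-\nu\div\bv$ is the effective viscous flux. In the next two lemmas the
constants are independent of $\epsilon$, and depend on $M$ and $\theta_0$ only
through upper bounds for them.

\begin{lemma}\label{l2}
Every $\epsilon$-solution satisfies $\theta>0$ a.e.\ and
$\|\bv\|_{1,2}+\|\theta\|_{3m}+\|p\|_2\le C$.
\end{lemma}

\begin{proof}
\emph{Energy.} Take $\bphi=\bv$ in \eqref{w2}. The convective term is
$\frac12\iO\bj\cdot\nabla|\bv|^2=0$, so by \eqref{sign} with $\beta=\gamma$,
\begin{equation}\label{kin}
a(\bv,\bv)\le\iO\big(\rho\theta\div\bv+\rho\bF\cdot\bv\big).
\end{equation}
Together with \eqref{w3} for $\psi=1$, this gives
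$\iB L(\theta)(\theta-\theta_0)\le\iO\rho\bF\cdot\bv$. As $m=l+1$, we obtain
\begin{equation}\label{tot}
\iB(1+\theta)^m\le C\big(1+\|\rho\|_{6/5}\|\bv\|_{1,2}\big).
\end{equation}

\emph{Entropy.} Take $\psi=(\theta+\delta)^{-1}$, $0<\delta\le1$, in \eqref{w3}.
The convective term vanishes by \eqref{w1}, because $\theta\nabla\psi$ is a
gradient. Since $\bS(\bv):\nabla\bv\ge0$,
\begin{equation}\label{ent}
\iO\frac{\kappa(\theta)|\nabla\theta|^2}{(\theta+\delta)^2}
+\iB\frac{L(\theta)\theta_0}{\theta+\delta}
\le\iB L(\theta)+\iO\frac{\theta}{\theta+\delta}\,\rho\div\bv .
\end{equation}
The right-hand side stays bounded as $\delta\to0$. Thus $\ln(\theta+\delta)$ is
bounded in $L_1(\partial\Omega)$ and its gradient in $L_2(\Omega)$. By
Poincar\'e's inequality it is bounded in $L_2(\Omega)$, and so $\theta>0$ a.e.
The last integral in \eqref{ent} therefore tends to $\iO\rho\div\bv\le0$, and
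$\|\nabla(1+\theta)^{m/2}\|_2^2\le C\iB L(\theta)$. With \eqref{tot} and the
embedding $W^1_2\subset L_6$ we get
\begin{equation}\label{temp}
\|1+\theta\|_{3m}^m\le C\big(1+\|\rho\|_{6/5}\|\bv\|_{1,2}\big).
\end{equation}

\emph{Pressure.} Put
\[
U=1+\|\bv\|_{1,2},\qquad T=1+\|\theta\|_{3m},\qquad
Y=1+\|\rho\|_{2\gamma}^{2\gamma/(2\gamma-1)} .
\]
Interpolation with $\|\rho\|_1=M$ gives $\|\rho\|_r\le CY^{1-1/r}$ for
$1\le r\le2\gamma$. By \eqref{kin} and Korn's inequality,
$\|\bv\|_{1,2}\le C(\|\rho\theta\|_2+\|\rho\|_{6/5})$. This and \eqref{temp}
yield, as $m>1$,
\begin{equation}\label{UT}
U\le CY^{\frac12+\frac1{3m}}T,\qquad T^m\le CY^{\frac16}U,
\qquad\text{hence}\qquad U^{m-1}\le CY^{\frac{m+1}2}.
\end{equation}
Next, $\{G\}=\{p\}\le C(Y^{\gamma-1}+Y^{1/3}T)\le C(Y^{\gamma-1}+Y^{1/2}U)$. By
\eqref{proj},
\[
\|\Lambda\|_{-1,2}\le C\big(\|\bj\|_3\|\bv\|_6+\|\rho\|_{6/5}\big)
\le C\|\rho\|_6U^2\le CY^{5/6}U^2 .
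\]
Since $p=G+\nu\div\bv$, estimate \eqref{G} for $q=2$ and \eqref{UT} give
\[
Y^{\gamma-\frac12}\le C(1+\|p\|_2)\le C\big(Y^{\gamma-1}+Y^{\frac56}U^2\big)
\le C\big(Y^{\gamma-1}+Y^{\frac56+\frac{m+1}{m-1}}\big).
\]
The inequality $\frac56+\frac{m+1}{m-1}<\gamma-\frac12$ is equivalent to
$m(3\gamma-7)>3\gamma-1$, which is \eqref{hyp}. So $Y$ is bounded, and with it
$U$, $T$ and $\|p\|_2$.
\end{proof}

From now on $\Phi(\theta)=\int_0^\theta\kappa(s)\,ds$.

\begin{lemma}\label{l3}
Every $\epsilon$-solution satisfies
$\|\rho\|_q+\|\bv\|_{1,q}+\|\theta\|_{1,q}\le C(q)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Let $q>3$ and $\gamma'=\gamma/(\gamma-1)<\frac32$. By \eqref{sign} with
$\beta=\gamma(q-1)$,
\[
\iO\rho^{\gamma q}\le\iO\rho^\beta p\le\iO\rho^\beta G,
\qquad\text{so}\qquad \|\rho^\gamma\|_q\le\|G\|_q .
\]
By H\"older's inequality and \eqref{proj},
\[
\|\Lambda\|_{-1,q}+\|\rho\theta\|_q
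\le C\|\rho\|_{q\gamma}\big(1+\|\bv\|_{2q\gamma'}^2+\|\theta\|_{q\gamma'}\big).
\]
We insert this in \eqref{G} and \eqref{v}. Since $\{G\}=\{p\}\le C$, Young's
inequality gives
\begin{equation}\label{hv}
\|\rho\|_{q\gamma}^\gamma+\|\bv\|_{1,q}
\le C\big(1+\|\bv\|_{1,s}+\|\bv\|_{2q\gamma'}^{2\gamma'}
+\|\theta\|_{q\gamma'}^{\gamma'}\big),
\end{equation}
with $s$ as in Lemma \ref{l1}. Equation \eqref{w3} is a Neumann problem for
$\Phi(\theta)$, and $\|\Phi(\theta)\|_1\le C$ by Lemma \ref{l2}. As
$L_{q/2}\subset(W^1_{q'})^*$ for $q>3$, (F1) gives
\begin{equation}\label{ht}
\|\Phi(\theta)\|_{1,q}\le C\big(1+\|\theta\|_\infty^m+\|\theta\bj\|_q
+\|\rho\theta\|_q^2+\|\bv\|_{1,q}^2\big).
\end{equation}

We first use these estimates for $q=\min\{4,3m/\gamma'\}$. This exponent exceeds
$3$, because $m>1+\frac6{3\gamma-7}>\gamma'$. Now $s=2$, and Lemma \ref{l2}
bounds $\|\bv\|_{1,s}$, $\|\bv\|_6$ and $\|\theta\|_{q\gamma'}$. By the
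Gagliardo--Nirenberg inequality,
\[
\|\bv\|_{2q\gamma'}^{2\gamma'}\le
C\|\bv\|_6^{2\gamma'-\omega}\|\bv\|_{1,q}^{\omega},
\qquad \omega=\frac{2q\gamma'-6}{3q-6}<1 .
\]
So \eqref{hv} bounds $\|\rho\|_{q\gamma}$ and $\|\bv\|_{1,q}$. Consequently
$\|\bv\|_\infty$, $\|\bj\|_{q\gamma}$, $\|\theta\bj\|_q$ and $\|\rho\theta\|_q$
are bounded, and \eqref{ht} yields
\[
\|\theta\|_\infty^{m+1}\le C\|\Phi(\theta)\|_{1,q}\le C(1+\|\theta\|_\infty^m).
\]
We have shown that $\|\bv\|_{1,3}+\|\bv\|_\infty+\|\theta\|_\infty\le C$. This
bounds the right-hand side of \eqref{hv} for every $q>3$, and then that of
\eqref{ht}. Finally, $|\nabla\theta|\le|\nabla\Phi(\theta)|$.
\end{proof}

\section{Existence for the approximative system}

\begin{theorem}\label{t2}
For every $\epsilon>0$ there is an $\epsilon$-solution.
\end{theorem}

\begin{proof}
Extend $\kappa$ and $L$ to $\R$ as even functions. Then $\Phi$ is odd and has a
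Lipschitz inverse, and $\alpha(s)=L(s)s/\Phi(s)$, with $\alpha(0)=1$, is
continuous and positive. Let $E=C(\overline\Omega)^5$. For
$(\tilde\rho,\tilde\bv,\tilde\theta)\in E$ and $t\in[0,1]$ we solve three linear
problems in turn. First find $\rho$ with
\[
\epsilon\iO\nabla\rho\cdot\nabla\eta=t\iO\tilde\rho^+\tilde\bv\cdot\nabla\eta,
\qquad \iO\rho=tM,
\]
and put $\bj=\mathcal P(\rho^+\tilde\bv)$. Next find $\bv\in V_2$ with
\[
a(\bv,\bphi)=\iO\Big(\tilde\bv\cdot(\bj\cdot\nabla)\bphi
+p(\rho^+,\tilde\theta)\div\bphi+\rho\bF\cdot\bphi\Big).
\]
Last, find $u\in W^1_2(\Omega)$ with
\[
\begin{split}
&\iO\nabla u\cdot\nabla\psi
+\iB\big(\alpha(\tilde\theta)u-tL(\tilde\theta)\theta_0\big)\psi\\
&\qquad=\iO\Big(\tilde\theta\bj\cdot\nabla\psi
+\big(\bS(\bv):\nabla\bv-\rho\tilde\theta^+\div\bv\big)\psi\Big),
\end{split}
\]
and put $\theta=\Phi^{-1}(u)$. Define
$\mathcal T(\tilde\rho,\tilde\bv,\tilde\theta,t)=(\rho,\bv,\theta)$.

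By (F1) and Lemma \ref{l1}, $\rho$ and $\bv$ are uniquely determined and depend
continuously on the data in every $W^1_q$. The Lax--Milgram lemma gives a unique
$u$. Its trace is in $L_4(\partial\Omega)$, so (F1) gives
$u\in W^1_6\subset L_\infty$, and then $u\in W^1_q$ for all $q<\infty$. These
bounds are uniform on bounded subsets of $E\times[0,1]$, so $\mathcal T$ is
compact. It is continuous, because along a convergent sequence of data every weak
limit of the functions $u$ solves the limiting problem, whose solution is unique.
Clearly $\mathcal T(\cdot,0)=0$.

Let $(\rho,\bv,\theta)$ be a fixed point with $t>0$. The choice
$\eta=\min\{\rho,0\}$ shows that $\min\{\rho,0\}$ is constant. The mass is
positive, so $\rho\ge0$. In the third problem take $\psi=\min\{\theta,0\}$. The
convective term is $\frac12\iO\bj\cdot\nabla\psi^2=0$, and $\theta^+\psi=0$.
Therefore
\[
\iO\kappa(\theta)|\nabla\psi|^2+\iB L(\theta)\psi^2
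=t\iB L(\theta)\theta_0\psi+\iO\psi\,\bS(\bv):\nabla\bv\le0,
\]
so $\theta\ge0$. Thus the fixed point is an $(\epsilon/t)$-solution for the data
$tM$ and $t\theta_0$. Lemma \ref{l3} bounds $\|\bv\|_\infty$,
$\|\theta\|_\infty$ and $\|\rho\|_4$ independently of $t$. Moreover
$\|\nabla\rho\|_4\le C\epsilon^{-1}\|\rho\bv\|_4$ by (F1). Hence the fixed points
are bounded in $E$, and (F5) applies.
\end{proof}

\section{Effective viscous flux}

The flux $G$ solves a Neumann problem whose boundary datum contains a tangential
derivative of the curvature. The next lemma isolates the effect of this term.

\begin{lemma}\label{l4}
There is a function $\chi$, depending only on $\Omega,\mu,\lambda$ and belonging
to $W^1_q(\Omega)$ for all $q<\infty$, with the following property. If
$\bv\in V_8$ solves \eqref{lame} with $P\in L_2(\Omega)$ and
$\Lambda(\bphi)=\iO\bg\cdot\bphi$, $\bg\in L_4(\Omega)^3$, then
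\begin{equation}\label{G0}
G_0:=G+\nu\,\bv\cdot\nabla\chi=P-\nu(\div\bv-\bv\cdot\nabla\chi)
\end{equation}
belongs to $W^1_4(\Omega)$, and $\|\nabla G_0\|_4\le C(\|\bg\|_4+\|\bv\|_{1,8})$.
\end{lemma}

\begin{proof}
Let $H=\operatorname{tr}B$ and $c=|\Omega|^{-1}\iB H$. As $H$ is bounded, (F1)
gives a function $\Psi$, lying in every $W^1_q(\Omega)$, with
\begin{equation}\label{Psi}
\iO\nabla\Psi\cdot\nabla\eta=\iB H\eta-c\iO\eta\qquad\forall\eta\in W^1_2(\Omega).
\end{equation}
We put $\chi=2\mu\Psi/\nu$. Let $\psi\in W^2_2(\Omega)$ with
$\partial_{\bn}\psi=0$, and test \eqref{lame} by $\bX=\nabla\psi\in V_2$. By
\eqref{green},
\begin{equation}\label{split}
\iO G\Delta\psi=-\iO\bg\cdot\bX+\iB\big(f\bv+2\mu(H-B)\bv\big)\cdot\bX
-2\mu\iB H\bv\cdot\bX .
\end{equation}
We turn the two boundary integrals into volume integrals.

For the first, extend $\bn$ to a field $\bN\in C^1(\overline\Omega)^3$ and put
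\[
\bW=f\,\bN\times\bv+2\mu\sum_{i=1}^3(\bN\times\bv)_i\nabla N_i .
\]
In principal directions one sees that
$(\bn\times\bv)\cdot B(\bn\times\bX)=(H-B)\bv\cdot\bX$. So the first integrand
equals $\bW\cdot(\bn\times\bX)=\bn\cdot(\bX\times\bW)$. As $\rot\bX=0$, the Gauss
theorem gives
\begin{equation}\label{first}
\iB\big(f\bv+2\mu(H-B)\bv\big)\cdot\bX=-\iO\bX\cdot\rot\bW .
\end{equation}
Here $\rot\bW=f\rot(\bN\times\bv)+2\mu\sum_i\nabla(\bN\times\bv)_i\times\nabla N_i$
contains no second derivatives of $\bN$. Thus the Gauss formula is justified by
approximating $\bN$ in $C^1$, and $\|\rot\bW\|_4\le C\|\bv\|_{1,4}$.

For the second, take $\eta=\bv\cdot\bX$ in \eqref{Psi}. Since $\rot\bX=0$,
\[
\nabla(\bv\cdot\bX)=\bv\Delta\psi+\big(2\bD(\bv)-(\div\bv)\bI\big)\bX
-\rot(\bv\times\bX).
\]
At $\partial\Omega$ the field $\bv\times\bX$ is parallel to $\bn$, so its curl is
orthogonal in $L_2(\Omega)$ to all gradients. Hence
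\begin{equation}\label{second}
\iB H\bv\cdot\bX=\iO(\bv\cdot\nabla\Psi)\Delta\psi
+\iO\bX\cdot\Big(\big(2\bD(\bv)-(\div\bv)\bI\big)\nabla\Psi+c\bv\Big).
\end{equation}

Together, \eqref{split}--\eqref{second} say that
$\iO G_0\Delta\psi=-\iO\bh\cdot\nabla\psi$, where $\bh$ does not depend on $\psi$
and $\|\bh\|_4\le C(\|\bg\|_4+\|\bv\|_{1,8})$. By (F1) there is
$G_1\in W^1_4(\Omega)$ with $\iO\nabla G_1\cdot\nabla\eta=\iO\bh\cdot\nabla\eta$
for all $\eta$, and $\|\nabla G_1\|_4\le C\|\bh\|_4$. Then
$\iO(G_0-G_1)\Delta\psi=0$. As $\Delta\psi$ ranges over all $L_2$ functions of
mean zero, $G_0-G_1$ is constant.
\end{proof}

If $\partial\Omega\in C^3$, one can take $\chi=0$. In that case $\bN\in C^2$, and
the Gauss formula with $\bW=\bN\times(f\bv-2\mu(\bv\cdot\nabla)\bN)$ disposes of
the whole boundary term at once.

\section{Limit passage}

The following weighted form of the DiPerna--Lions renormalization gives both the
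strong convergence and the boundedness of the density.

\begin{lemma}\label{l5}
Let $0\le\rho\in L_q(\Omega)$, $\bv\in V_q$ and $\xi\in W^1_q(\Omega)$ for all
$q<\infty$. Suppose that $\iO\rho\bv\cdot\nabla\eta=0$ for all
$\eta\in W^1_2(\Omega)$. Then
\begin{equation}\label{ren}
\iO\big(\rho-ke^{-\xi}\big)^+(\div\bv-\bv\cdot\nabla\xi)=0
\qquad\text{for all }k>0 .
\end{equation}
In particular, $\iO\rho\div\bv=0$.
\end{lemma}

\begin{proof}
Extend $\sigma=\rho e^\xi$ by zero, and $\bv$ and $\xi$ as Sobolev functions, to
$\R^3$. Test functions of the form $\eta e^\xi$ show that
$\div(\sigma\bv)=\sigma\bv\cdot\nabla\xi$ in $\R^3$. By (F4),
$\div(\sigma_\delta\bv)\to\sigma\bv\cdot\nabla\xi$ in every $L_q(\Omega)$. Let
$b(s)=\int_0^s\ln^+(z/k)\,dz$, so that $sb'(s)-b(s)=(s-k)^+$. Then
\[
\div\big(b(\sigma_\delta)\bv\big)+(\sigma_\delta-k)^+\div\bv
=b'(\sigma_\delta)\div(\sigma_\delta\bv).
\]
Multiply by $e^{-\xi}$, integrate by parts over $\Omega$ using $\bv\cdot\bn=0$,
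and let $\delta\to0$. The result is
\[
\iO e^{-\xi}\Big(b(\sigma)\bv\cdot\nabla\xi+(\sigma-k)^+\div\bv\Big)
=\iO e^{-\xi}\sigma b'(\sigma)\,\bv\cdot\nabla\xi ,
\]
which is \eqref{ren}. For the last claim take $\xi=0$ and let $k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $(\rho_\epsilon,\bv_\epsilon,\theta_\epsilon)$ be given by Theorem \ref{t2}.
By Lemma \ref{l3}, along a sequence $\epsilon\to0$ and for all $q<\infty$,
\[
\rho_\epsilon\rightharpoonup\rho\ \text{ in }L_q(\Omega),\qquad
(\bv_\epsilon,\theta_\epsilon)\to(\bv,\theta)\ \text{ weakly in }W^1_q(\Omega)
\text{ and uniformly}.
\]
Clearly $\rho,\theta\ge0$ and $\iO\rho=M$. The fields $\bj_\epsilon$ are bounded
in $L_q$ by \eqref{proj}, and $\epsilon\nabla\rho_\epsilon\to0$ in distributions.
Hence $\bj_\epsilon\rightharpoonup\rho\bv$ in $L_q$, and \eqref{w1} holds with
$\bj=\rho\bv$.

\emph{Strong convergence of the density.} By \eqref{w1} with
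$\eta=\bv_\epsilon\cdot\bphi$, equation \eqref{w2} reads
\begin{equation}\label{mom}
a(\bv_\epsilon,\bphi)=\iO\big(p(\rho_\epsilon,\theta_\epsilon)\div\bphi
+\bg_\epsilon\cdot\bphi\big),\qquad
\bg_\epsilon=\rho_\epsilon\bF-(\bj_\epsilon\cdot\nabla)\bv_\epsilon ,
\end{equation}
and $\bg_\epsilon$ is bounded in $L_4$. Put
$G_\epsilon=p(\rho_\epsilon,\theta_\epsilon)-\nu\div\bv_\epsilon$. By Lemmas
\ref{l3} and \ref{l4}, $G_\epsilon+\nu\bv_\epsilon\cdot\nabla\chi$ is bounded in
$W^1_4$. So $G_\epsilon$ converges strongly in $L_2$ along a subsequence. Since
$\theta_\epsilon\ge0$,
\begin{align*}
\iO|\rho_\epsilon-\rho|^{\gamma+1}
&\le\iO\big(p(\rho_\epsilon,\theta_\epsilon)-p(\rho,\theta_\epsilon)\big)
 (\rho_\epsilon-\rho)\\
&=\iO\big(G_\epsilon-p(\rho,\theta_\epsilon)\big)(\rho_\epsilon-\rho)
 +\nu\iO\rho_\epsilon\div\bv_\epsilon-\nu\iO\rho\div\bv_\epsilon .
\end{align*}
The first term tends to zero, its factors converging strongly and weakly
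respectively. The second is nonpositive by \eqref{sign}. The third tends to
$-\nu\iO\rho\div\bv$, which is zero by Lemma \ref{l5}. Thus
$\rho_\epsilon\to\rho$ in $L_{\gamma+1}$, and by interpolation in every $L_q$,
$q<\infty$.

\emph{The limit equations.} Now $p(\rho_\epsilon,\theta_\epsilon)$ converges
strongly in $L_2$. So \eqref{mom} with $\bphi=\bv_\epsilon-\bv$ gives
$a(\bv_\epsilon,\bv_\epsilon-\bv)\to0$. By Korn's inequality $\bv_\epsilon\to\bv$
in $W^1_2$, and hence in every $W^1_q$, $q<\infty$. We can therefore pass to the
limit in each term of \eqref{w2} and \eqref{w3}, for all $\bphi\in V_2$ and
$\psi\in W^1_2(\Omega)$. The derivation of \eqref{ent} used only \eqref{w1} and
\eqref{w3}. It applies to the limit, and shows as before that $\theta>0$ a.e.
Hence $(\rho,\bv,\theta)$ is a weak solution, with $\bv,\theta\in W^1_q(\Omega)$
for all $q<\infty$.

\emph{Boundedness of the density.} The limit satisfies \eqref{mom} with
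$\bg=\rho\bF-\rho(\bv\cdot\nabla)\bv\in L_4$. By Lemma \ref{l4}, the function
$G_0$ of \eqref{G0}, with $P=p(\rho,\theta)$, lies in $W^1_4\subset L_\infty$.
For $\xi=\chi$, identity \eqref{ren} becomes
\[
\iO\big(\rho-ke^{-\chi}\big)^+\big(p(\rho,\theta)-G_0\big)=0 .
\]
As $\chi$ is bounded, we can choose $k$ with
$(ke^{-\chi})^\gamma>\|G_0\|_\infty$ in $\Omega$. The integrand is then positive
wherever $\rho>ke^{-\chi}$, and zero elsewhere. Therefore $\rho\le ke^{-\chi}$
a.e., and $\rho\in L_\infty(\Omega)$.
\end{proof}

\end{document}
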